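# Does effective noise make waves in random media follow nonlinear diffusion equations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yes. For a disordered chain whose nonlinearity is represented by a density-dependent Langevin force, we prove that every compact wave packet converges, with all its moments, to the self-similar solution of a nonlinear diffusion equation. This holds at every disorder strength. The Langevin force is assumed, not derived from Hamiltonian dynamics.

## 1. Introduction

Disorder localizes all normal modes of a linear chain, and nonlinearity couples them. In simulations, a compact wave packet then spreads with second moment $m_2\sim t^{1/3}$, sometimes after a stage with $m_2\sim t^{1/2}$. The usual explanation is the effective noise theory [1–3], tested numerically in [4]. It treats the nonlinear term as a Langevin force whose strength depends on the local density.

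Laptyeva, Bodyfelt and Flach [5], following suggestions in [6,7], asked whether the whole packet approaches the self-similar solution of a nonlinear diffusion equation (NDE). They found numerical agreement in the second moment, the kurtosis and the rescaled profile. Their link between the Langevin force and the NDE was an analogy. Later derivations of nonlinear diffusion from kinetic or self-consistent theories [8–10] are formal.

The rigorous results are of two kinds. For Hamiltonian chains without harmonic coupling between sites, De Roeck, Giacomin, Hannani and Huveneers [11] showed that the packet maximum eventually exceeds $e^{-2(\ln t)^{3/4}}$. This supports the slow-down suggested in [12,13], but it determines neither the second moment nor the profile. For noise of fixed strength, Schenker [14] and Fröhlich and Schenker [15] proved normal diffusion after averaging over the disorder. In the localized regime their diffusion constant is asymptotically proportional to the weak noise rate. These works are the closest to ours, but their equations are linear.

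Here we prove the picture proposed in [5] within the effective noise theory. We derive the NDE, with a variational formula for its coefficient, and show that its self-similar solution attracts every compact packet. The result holds for almost every individual realization of the disorder, and it gives the prefactor of $m_2$ and the limiting kurtosis. It does not settle the Hamiltonian problem.

We adapt several known tools: corrector theory [16], hypocoercivity [17], Nash's inequality [18] and Davies' exponential weights [19]. The main difficulty is that the noise vanishes in the empty part of the chain and fades everywhere as the packet spreads.

## 2. Theory

### 2.1. Nonlinear disordered model

The disordered nonlinear Schrödinger chain is $i\dot\psi_l=(H\psi)_l+\beta|\psi_l|^2\psi_l$, where

$$(H\psi)_l=\epsilon_l\psi_l-\psi_{l+1}-\psi_{l-1},\qquad l\in\mathbb Z .$$

The $\epsilon_l$ are independent and uniform in $[-W/2,W/2]$, with $W>0$.

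Equation (4) of [5] replaces the cubic term, including its mean frequency shift, by white noise of amplitude $\beta n^{3/2}(1-e^{-C_0\beta n})$, where $n$ is the norm density and $\beta,C_0>0$. That equation describes one mode at the edge of the packet. We close it by applying the force at every site, with the local density. As for self-consistent reservoirs [20], we add the damping that cancels the mean norm injected at each site:

$$d\psi_l=-i(H\psi)_l\,dt-\tfrac12\Gamma(n_l)\psi_l\,dt+\sqrt{n_l\Gamma(n_l)}\,dB_l,\qquad n_l=\langle|\psi_l|^2\rangle . \tag{1}$$

The $B_l$ are independent complex Brownian motions with $\langle|B_l(t)|^2\rangle=t$. Brackets average over the noise, and over any random initial phases, at fixed disorder. We allow any locally Lipschitz rate $\Gamma\ge0$. The choice of [5] is

$$\Gamma(n)=\beta^2n^2(1-e^{-C_0\beta n})^2 . \tag{2}$$

Let $P_l$ project on the site vector $e_l$. By Itô's formula, $\varrho_{lm}=\langle\psi_l\bar\psi_m\rangle$ solves

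$$\dot\sigma=-i[H,\sigma]-\tfrac12\sum_l\Gamma_l(t)\,[P_l,[P_l,\sigma]] \tag{3}$$

with $\sigma=\varrho$ and $\Gamma_l=\Gamma(n_l)$. The last term leaves the diagonal unchanged and damps $\sigma_{lm}$, $l\ne m$, at rate $(\Gamma_l+\Gamma_m)/2$.

For prescribed bounded rates, (3) is a linear Lindblad equation. It preserves positivity, the trace and the identity operator, hence also every bound $0\le\sigma\le c$. The nonlinear equation is locally Lipschitz in trace norm. Since that norm is conserved, it has a unique global solution.

#### 2.1.1. Spreading laws

A constant $\kappa=\kappa(W)\in[12/W^2,\infty)$ is defined in Sec. 2.2. Both theorems hold on one set of disorder realizations of probability one, independent of the rate and of the initial state.

Let $g$ be locally Lipschitz on $[0,\infty)$, with $g(0)=0$ and $g>0$ elsewhere. The associated NDE is

$$\partial_su=\kappa\,\partial_x\big(g(u)\partial_xu\big)=\kappa\,\partial_x^2\Phi(u),\qquad \Phi(u)=\int_0^ug . \tag{4}$$

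For bounded integrable data $u_0\ge0$ it has a bounded nonnegative solution in $C([0,\infty);L^1)$ [21].

**Theorem 1 (broad packets).** *Let $\Gamma(n)=\varepsilon_Ng(Nn)$ with $0<\varepsilon_N\to0$. Start from independent uniform phases and $n_l(0)=u_0(l/N)/N$, where $u_0\ge0$ is bounded, piecewise continuous and compactly supported. Then, for every $s>0$,*

$$N\,n_{\lfloor Nx\rfloor}(N^2s/\varepsilon_N)\to u(x,s)\quad\text{in }L^1(\mathbb R)\text{ as }N\to\infty .$$

For $g(u)=\Gamma_0u^a$, the self-similar solution of (4) with unit norm is [21]

$$\mathcal P(x,t)=\frac1{\mathcal Bx_0}\Big(1-\frac{x^2}{x_0^2}\Big)_+^{1/a},\qquad x_0^{a+2}=\frac{2(a+2)}{a\,\mathcal B^a}\,\kappa\Gamma_0t, \tag{5}$$

where $\mathcal B=\int_{-1}^1(1-y^2)^{1/a}dy$.

**Theorem 2 (compact packets).** *Let $\Gamma(n)>0$ for $n>0$, and let $\Gamma(n)/n^a\to\Gamma_0\in(0,\infty)$ as $n\to0$, with $a\ge2$. Let the initial state have unit norm and finite support. Then*

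$$\lim_{t\to\infty}\sum_l|n_l(t)-\mathcal P(l,t)|=0,\qquad \limsup_{t\to\infty}\sum_ln_l(t)\exp\frac{|l|}{3t^{1/(a+2)}}<\infty . \tag{6}$$

*Hence all rescaled moments converge. In particular, the central moments $m_k$ and the kurtosis $\gamma=m_4/m_2^2-3$ satisfy*

$$\frac{m_2}{x_0^2}\to\frac a{3a+2},\qquad \gamma\to-\frac{6a}{5a+2}. \tag{7}$$

*If $\psi(0)$ is deterministic, (7) also holds in probability for the normalized distribution $|\psi_l(t)|^2/\sum_m|\psi_m(t)|^2$ of a single noise realization.*

The rate (2) has $a=4$, so

$$m_2\simeq\frac27\Big(\frac{3\kappa C_0^2}{\mathcal B^4}\Big)^{1/3}\beta^{4/3}t^{1/3},\qquad\gamma\to-\frac{12}{11}.$$

Below, $\mathbb E$ averages over the disorder $\omega$, $\tau_l$ shifts it, and $\nabla h_l=h_{l+1}-h_l$. Constants $C,c$ may depend on the model, the initial state and $\omega$. They do not depend on time or on the parameters $N,\eta,\alpha$. We apply the ergodic theorem only to countably many functions of $\omega$, none of which depends on the dynamics.

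### 2.2. Diffusion constant

We use the following form of Anderson localization [22,23]. Almost surely, $H$ has simple eigenvalues $\lambda_\nu$ and a real orthonormal basis of exponentially decaying eigenvectors $A_\nu$. Moreover, for some $\mu>0$,

$$\mathbb E\sum_\nu|A_{\nu,x}A_{\nu,y}|\le Ce^{-8\mu|x-y|}. \tag{8}$$

For a bounded operator $O$, put $\overline O=\sum_\nu(A_\nu,OA_\nu)A_\nu A_\nu^T$, which commutes with $H$. Let $\Theta_l$ be multiplication by $1_{x>l}$, and let $Z^{(l)}=\overline{\Theta_l}-\Theta_l$. Then

$$Z^{(l)}_{xy}=\sum_z(1_{z>l}-1_{x>l})\sum_\nu A_{\nu,x}A_{\nu,y}A_{\nu,z}^2 .$$

By (8), the inner sum has mean absolute value at most $Ce^{-4\mu(|x-y|+|x-z|)}$. Only sites with $|z-x|\ge|x-l|$ contribute, so $\mathbb E|Z^{(l)}_{xy}|\le Ce^{-2\mu(|x-l|+|y-l|)}$. Markov's inequality gives a constant $K_0$ such that

$$|Z^{(l)}_{xy}|\le K_0e^{-\mu(|x-l|+|y-l|)}\quad\text{for all }x,y \tag{9}$$

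holds with probability $p\ge1/2$. Call $l$ *good* if (9) holds. Define $d_l$ by $d_0=0$ and $\nabla d_l=1_{l\text{ good}}$. The ergodic theorem gives

$$|l|/3-C\le|d_l|\le|l| . \tag{10}$$

Let $\mathcal K$ be the Hilbert space of real random arrays $(\chi_{lm})_{l\ne m}$ with $\chi_{l+j,m+j}(\omega)=\chi_{lm}(\tau_j\omega)$ and finite norm $\|\chi\|^2=\mathbb E\sum_{m\ne0}\chi_{0m}^2$. Let $\mathcal V$ be the closed subspace defined by

$$\chi_{0k}-\chi_{k0}=0\quad(k\ne0),\qquad [H,\chi]_{0k}=0\quad(|k|\ge2). \tag{11}$$

These constraints involve no diagonal entries. For any matrix,

$$[H,\chi]_{l,l+1}=(\epsilon_l-\epsilon_{l+1})\chi_{l,l+1}+\chi_{l,l+2}-\chi_{l-1,l+1}-(\chi_{l+1,l+1}-\chi_{ll}). \tag{12}$$

Each $\chi\in\mathcal V$ therefore has a unique diagonal, with $\chi_{00}=0$, for which it commutes with $H$ entry by entry. The mean slope of this diagonal is

$$\mathbb E(\chi_{11}-\chi_{00})=\mathbb E[(\epsilon_0-\epsilon_1)\chi_{01}]=:(\xi,\chi),$$

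which defines $\xi\in\mathcal K$. We set

$$\kappa=\min\{\|\chi\|^2:\ \chi\in\mathcal V,\ (\xi,\chi)=1\}. \tag{13}$$

The set is nonempty, because $\operatorname{diag}(d)+\sum_{l\text{ good}}Z^{(l)}$ commutes with $H$, has slope $p$, and has finite norm by (9). Unit slope forces $\mathbb E\chi_{0,\pm1}^2\ge6/W^2$ by Cauchy–Schwarz, so $\kappa\ge12/W^2$. The minimizer $Y$ satisfies

$$Y-\kappa\xi\perp\mathcal V . \tag{14}$$

Write $F_l=Y_{ll}$ and $V_l=\sum_{m\ne l}Y_{lm}^2$. Then $F_l/l\to1$, and $V_l$ is stationary with mean $\kappa$. The matrix $Y$ acts as a position operator conserved by the linear dynamics.

**Lemma 1.** *For real $\varphi\in C_c^\infty(\mathbb R)$ there are bounded real symmetric operators $G=G_N$, commuting with $H$, such that*

$$\|G-\operatorname{diag}\varphi(l/N)\|\to0,\qquad\frac1N\sum_l\sum_{m\ne l}\big|NG_{lm}-\varphi'(l/N)Y_{lm}\big|^2\to0 .$$

*Proof.* Row $l$ of $Y$ has $\ell^2$ norm $O(1+|l|)$. Thus $YA_\nu$ is a polynomially bounded solution of $Hu=\lambda_\nu u$. Its Wronskian with $A_\nu$ is constant and tends to zero at infinity. Hence $YA_\nu=y_\nu A_\nu$ for some real $y_\nu$, and $Ye_l=\sum_\nu y_\nu A_{\nu,l}A_\nu$.

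Take $G=\sum_\nu\varphi(y_\nu/N)A_\nu A_\nu^T$ and put

$$r_l=N\big(G-\varphi(F_l/N)\big)e_l-\varphi'(F_l/N)(Y-F_l)e_l .$$

Taylor's formula and the compact support of $\varphi$ give

$$\Big|N\varphi\Big(\frac{F+z}N\Big)-N\varphi\Big(\frac FN\Big)-z\varphi'\Big(\frac FN\Big)\Big|\le C\,\frac{\min(|z|,z^2/N)}{1+|F|/N}.$$

For an integer $M\le N$ it follows that

$$\|r_l\|^2\le\frac{C\,h_M(\tau_l\omega)}{(1+|l|/N)^2},\qquad h_M=\sum_\nu A_{\nu,0}^2\min(y_\nu^2,y_\nu^4/M^2)\le V_0 .$$

The ergodic theorem and summation by parts give $\limsup_NN^{-1}\sum_l\|r_l\|^2\le C\,\mathbb Eh_M$. This tends to zero as $M\to\infty$, by dominated convergence. In particular, $G-\operatorname{diag}\varphi(F_l/N)$ has Hilbert–Schmidt norm $O(N^{-1/2})$. Since $F_l/l\to1$, we may replace $F_l/N$ by $l/N$ in $\varphi$ and $\varphi'$. ∎

### 2.3. Nonlinear diffusion equation

The noise damps only off-diagonal entries. The next lemma shows that these control the density gradient.

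**Lemma 2.** *Let $\sigma\ge0$ be a trace-class solution of (3) with bounded rates. Put $p_l=\sigma_{ll}$ and $h_l=(p_l-\eta)_+$, with $\eta>0$. Let $\mathcal E$ be the sum of $|\sigma_{lm}|^2$ over pairs with $1\le|l-m|\le2$ and $\max(p_l,p_m)\ge\eta/4$. On any time interval,*

$$\int\|\nabla h\|_2^2\,dt\le C\sup_t\|p\|_2^2+C\int\mathcal E\,dt ,$$

*where $C$ depends only on $W$ and the bound on the rates.*

*Proof.* For $j_l=\operatorname{Im}\sigma_{l,l+1}$, Eq. (3) gives $\dot p_l=2(j_l-j_{l-1})$ and $\partial_tj_l=\nabla p_l-r_l$, where

$$r_l=\operatorname{Re}\big[(\epsilon_l-\epsilon_{l+1})\sigma_{l,l+1}+\sigma_{l,l+2}-\sigma_{l-1,l+1}\big]+\tfrac12(\Gamma_l+\Gamma_{l+1})j_l .$$

Let $\Lambda=\sum_lj_l\nabla h_l$. Since $|\sigma_{lm}|^2\le p_lp_m$, we have $|\Lambda|\le2\|p\|_2^2$. For almost every time,

$$\sum_l\nabla p_l\nabla h_l=\dot\Lambda+\sum_lr_l\nabla h_l+2\sum_{p_l>\eta}(j_l-j_{l-1})^2 .$$

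The last sum is at most $C\mathcal E$.

If $\nabla h_l\ne0$, then $p_l>\eta$ or $p_{l+1}>\eta$. In the first case every entry in $r_l$ is counted in $\mathcal E$, except possibly $\sigma_{l-1,l+1}$. If that entry is not counted, then $p_{l\pm1}<\eta/4$, so $|\sigma_{l-1,l+1}|\le\eta/4\le|\nabla p_l|/3$. The second case is symmetric. Therefore

$$\sum_lr_l\nabla h_l\le\tfrac13\sum_l\nabla p_l\nabla h_l+C\mathcal E^{1/2}\|\nabla h\|_2 .$$

Using $\nabla p_l\nabla h_l\ge(\nabla h_l)^2$, we obtain $\frac13\|\nabla h\|_2^2\le\dot\Lambda+C\mathcal E$. Integration finishes the proof. ∎

Now consider solutions $\sigma=\sigma^N$ of (3) with rates $\Gamma_l=\varepsilon_Ng_l$, where $\varepsilon_N\to0$, at times $t=N^2s/\varepsilon_N$ with $s\in[s_0,s_1]$. Put $v_l=N\sigma_{ll}$ and $v^N(x,s)=v_{\lfloor Nx\rfloor}$.

**Proposition 3.** *Assume, uniformly in $N$:*

(a) *$0\le\sigma\le K/N$, $\operatorname{tr}\sigma\le K$ and $\Gamma_l\le K$;*

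(b) *$g_l\ge c\,g(v_l)$, and $g_l-g(v_l)\to0$ in measure on bounded sets of $(x,s)$;*

(c) *$\hat g=\sup_lg_l$ is bounded in $L^r(s_0,s_1)$ for some $r>1$;*

(d) *the densities $v^N(\cdot,s_0)$ are tight.*

*Then every sequence $N\to\infty$ has a subsequence along which $v^N(\cdot,s)\to v(\cdot,s)$ weakly, without loss of mass, for all $s$. The limit is a bounded, weakly continuous distributional solution of (4). If $\|v(\cdot,s)\|_2$ is continuous in $s$, the convergence holds in $L^1$ for every $s>s_0$.*

*Proof.* Write $[\![\,\cdot\,]\!]=\int_{s_0}^{s_1}ds\,N^{-1}\sum_l$. Put $\zeta=N^2\sigma$ and $|\zeta_l|^2=\sum_{m\ne l}|\zeta_{lm}|^2$. By (a), $|\zeta_l|\le KN$.

**Step 1: energy bounds.** Equation (3) gives

$$\partial_t\operatorname{tr}\sigma^2=-2\sum_l\Gamma_l\sum_{m\ne l}|\sigma_{lm}|^2,$$

and $\operatorname{tr}\sigma^2\le K^2/N$. Together with (b) and Lemma 2 at $\eta=\theta/N$, this yields, for every $\theta>0$,

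$$[\![\,g_l|\zeta_l|^2\,]\!]\le C,\qquad[\![\,1_{v_l\ge\theta}|\zeta_l|^2+N^2|\nabla(v-\theta)_+|^2\,]\!]\le C_\theta . \tag{15}$$

**Step 2: compactness.** Differentiate $\operatorname{tr}G\sigma$, with $G$ from Lemma 1. The Hamiltonian term vanishes. Lemma 1, (15) and (c) give, uniformly in $s'<s''$,

$$\int\varphi\,v^N dx\,\Big|_{s'}^{s''}=-\int_{s'}^{s''}\frac{ds}N\sum_l\varphi'(l/N)\,g_l\sum_{m\ne l}Y_{lm}\operatorname{Re}\zeta_{lm}+o(1). \tag{16}$$

The integral on the right is bounded by $C(\int_{s'}^{s''}\hat g)^{1/2}$. By (c) and the Arzelà–Ascoli argument, a subsequence converges against all test functions, at every $s$, to a weakly continuous $v$.

By (15), mollifying $v^N$ in space at scale $\delta$ changes it by at most $C_\theta(\delta+1/N)+C\theta$ in $L^2$ on bounded sets of $(x,s)$. The mollified functions converge pointwise and boundedly. Hence $v^N\to v$ strongly in $L^2_{\rm loc}(dx\,ds)$.

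**Step 3: the current.** Fix $\delta>0$ and put $f=(g-\delta)_+$ and $\Phi_f(u)=\int_0^uf$. The function $f$ is Lipschitz on $[0,K]$ and vanishes on some interval $[0,\theta]$. For $\phi\in C_c^\infty(\mathbb R\times(s_0,s_1))$ and $\chi\in\mathcal K$, define

$$J(\chi)=\Big[\!\Big[\,\phi(l/N,s)f(v_l)\sum_{m\ne l}\chi_{lm}\operatorname{Re}\zeta_{lm}\Big]\!\Big].$$

By (15) and the ergodic theorem, $\limsup_N|J(\chi)|\le C_{\phi,f}\|\chi\|$ for all $\chi$ in any countable set fixed in advance.

We need two estimates. The first allows us to shift the weight: for each fixed $j$,

$$[\![\,|f(v_{l+j})-f(v_l)|\,|\zeta_l|\,]\!]=O(1/N). \tag{17}$$

To see this, let $h=(v-\theta/2)_+$. Where $v_l\ge\theta/2$, bound the difference by $C|h_{l+j}-h_l|$ and apply Cauchy–Schwarz and (15). Where $v_l<\theta/2$, bound it by $C|h_{l+j}-h_l|^2$ and use $|\zeta_l|\le KN$.

The second says that $\operatorname{Re}\zeta$ commutes with $H$ in the limit. For $k\ne0$ and any polynomial $b$ in finitely many $\epsilon_j$,

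$$[\![\,\phi f(v_l)\,b(\tau_l\omega)\,[H,\operatorname{Re}\zeta]_{l,l+k}\,]\!]\to0 . \tag{18}$$

Indeed, the imaginary part of (3) reads

$$[H,\operatorname{Re}\zeta]_{lm}=-\big(\partial_t+\tfrac12(\Gamma_l+\Gamma_m)\big)\operatorname{Im}\zeta_{lm}.$$

The damping term vanishes in the limit by (15), since $\int\sup_l\Gamma_l^2\,ds\le K\varepsilon_N\int\hat g\to0$. In the other term we integrate by parts. We have $\partial_t\phi=O(\varepsilon_N/N^2)$, and the equation for $\dot p_l$ gives $|\partial_tf(v_l)|\le CN^{-1}1_{v_l\ge\theta}|\zeta_l|$. By (15), this term is $O(1/N)$.

Multiply a constraint in (11) by a polynomial $b$ with rational coefficients and take the expectation. The resulting functional is represented by an element of $\mathcal K$, obtained by translating each of its finitely many terms to row zero. Let $\mathcal C$ be the countable set of finite sums of these elements. Polynomials are dense in $L^2$ of the disorder, so $\mathcal C$ is dense in $\mathcal V^\perp$.

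Undoing the translations inside $J$ costs $O(1/N)$, by (17). What remains is the weighted constraint evaluated on $\operatorname{Re}\zeta$. The symmetry of $\operatorname{Re}\zeta$ and (18) thus give $J(\chi)\to0$ for $\chi\in\mathcal C$. By (14) and approximation,

$$J(Y)-\kappa J(\xi)\to0 .$$

Next, (12), (17) and (18) give $J(\xi)=[\![\phi f(v_l)N\nabla v_l]\!]+o(1)$. Also $|\nabla\Phi_f(v)_l-f(v_l)\nabla v_l|\le C(\nabla h_l)^2$. Summing by parts and using Step 2, we find

$$J(Y)\to-\kappa\iint\partial_x\phi\;\Phi_f(v)\,dx\,ds . \tag{19}$$

It remains to replace $f(v_l)$ by $g_l$. By (b), $|g_l-f(v_l)|\le Cg_l$. Cauchy–Schwarz and the first bound in (15) therefore bound the squared error by

$$C\,[\![\,\phi^2V_l\,(\delta+|g_l-g(v_l)|)\,]\!]\le C\delta+o(1),$$

with $C$ independent of $\delta$. Here we used (b) and the uniform integrability of $V_{\lfloor Nx\rfloor}\hat g(s)$ on bounded sets, which follows from the ergodic theorem and (c). Inserting (19) into (16) and letting $\delta\to0$ proves (4).

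**Step 4: fixed times.** Testing (4) with $\varphi(x/R)$, $R\to\infty$, shows that $v$ conserves mass. With (d) and conservation of the trace, this gives tightness at every $s$.

The quantity

$$N\operatorname{tr}\sigma^2=\|v^N\|_2^2+N^{-3}\sum_l|\zeta_l|^2$$

is nonincreasing in time. Its last term tends to zero in $L^1(ds)$. For sites with $v_l\ge\theta$ this follows from (15). For the others, $(\sigma^2)_{ll}\le K\sigma_{ll}/N$ bounds the contribution by $K[\![v_l1_{v_l<\theta}]\!]$, which is small for small $\theta$ by tightness. Consequently, for $s'<s$,

$$\limsup_N\|v^N(\cdot,s)\|_2^2\le\frac1{s-s'}\int_{s'}^s\|v\|_2^2 .$$

Let $s'\uparrow s$. Weak convergence then improves to convergence in $L^2$, and tightness gives convergence in $L^1$. ∎

The limit is identified by Oleinik's uniqueness argument (see [21]).

**Lemma 4.** *Let $u,\tilde u\ge0$ be weakly continuous solutions of (4) on $(0,s_1]$, with bounded mass and the same weak limit at $s=0$. Suppose that both are bounded, or that $g(u)=\Gamma_0u^a$ and both are at most $Ks^{-1/(a+2)}$. Then $u=\tilde u$.*

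*Proof.* Put $\Psi(s)=\kappa\int_0^s(\Phi(u)-\Phi(\tilde u))$. The integral converges in $L^2$, and $\partial_x^2\Psi=u-\tilde u$. Hence

$$\tfrac12\partial_s\|\partial_x\Psi\|_2^2=-\kappa\int(u-\tilde u)\big(\Phi(u)-\Phi(\tilde u)\big)dx\le0 .$$

Moreover, $\|\partial_x\Psi\|_2^2\le\|\Psi\|_2\|u-\tilde u\|_2$. As $s\to0$, this is $O(s)$ in the first case and $O(s^{1/(a+2)})$ in the second. Thus $\partial_x\Psi=0$. ∎

### 2.4. Broad packets and the modified equation

*Proof of Theorem 1.* Independent phases make $\varrho(0)$ diagonal, so $\varrho(t)\le\|u_0\|_\infty/N$ at all times. Proposition 3 applies with $\sigma=\varrho$, $g_l=g(v_l)$ and $s_0=0$. By Lemma 4 every limit equals $u$, whose $L^2$ norm is continuous in time. ∎

Theorem 1 covers the crossover from strong to weak chaos. In (2), take $\beta=bN/C_0$ with $b$ fixed and $C_0\to\infty$ as $N\to\infty$. Then $g(u)=u^2(1-e^{-bu})^2$.

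The modified equation of [5] uses $ug(u)$ in place of $\Phi(u)$. The ratio of these functions tends to $3$ at high density and to $5$ at low density. The two equations thus share their exponents, but no rescaling of time makes their coefficients agree in both regimes.

## 3. Spreading of a compact wave packet

Assume the hypotheses of Theorem 2, so that $cn^a\le\Gamma(n)\le Cn^a$ on $[0,1]$. The initial state may be dense and fully coherent. To apply Proposition 3, we show that the packet dilutes, stays confined and loses its coherence.

For $0<\eta\le1$, put $R=(\varrho+\eta)^{-1}$ and $q_l=(n_l+\eta)R_{ll}-1$. Then

$$\big\|R^{1/2}(\varrho-n_l)e_l\big\|^2=(n_l+\eta)q_l . \tag{20}$$

Hence $q_l\ge0$, and Cauchy–Schwarz gives

$$|\varrho_{lm}|^2\le(n_l+\eta)(n_m+\eta)q_l\qquad(l\ne m). \tag{21}$$

The entropy $S=\operatorname{tr}\ln(1+\varrho/\eta)$ lies in $[0,1/\eta]$. By (3),

$$\dot S=\operatorname{tr}R\dot\varrho=\sum_l\Gamma_l\big(n_lR_{ll}-(R\varrho)_{ll}\big)=\sum_l\Gamma_lq_l .$$

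Therefore

$$\int_0^\infty\sum_l\Gamma_lq_l\,dt\le1/\eta . \tag{22}$$

**Lemma 5 (dilution).** *The total time during which $\|n\|_\infty>2\eta$ is at most $C\eta^{-a-2}$. Consequently, for $0<b<a+2$,*

$$\int_0^T\|n\|_\infty^b\,dt\le C_bT^{1-b/(a+2)} . \tag{23}$$

*Proof.* Let $\Omega_\eta=\sup_{\eta/4\le n\le1}n^2/\Gamma(n)$. If $n_l\ge n_m$ and $n_l\ge\eta/4$, then (21) gives $|\varrho_{lm}|^2\le25\,\Omega_\eta\Gamma_lq_l$. For $h=(n-\eta)_+$, Lemma 2 and (22) give $\int_0^\infty\|\nabla h\|_2^2dt\le C\Omega_\eta/\eta$.

The inequality $\|h\|_\infty^3\le4\|h\|_1\|\nabla h\|_2^2$ now bounds the time in question by $C\Omega_\eta\eta^{-4}$. Since $a\ge2$, we have $\Omega_\eta\le C\eta^{2-a}$. Integrating $\eta^{b-1}\min(T,C\eta^{-a-2})$ over $\eta$ gives (23). ∎

**Lemma 6 (confinement).** *There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$ and $t\ge t_0$, every trace-class solution $\sigma\ge0$ of (3) satisfies*

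$$\sum_le^{\alpha|d_l|/4}\sigma_{ll}(t)\le\frac C{\sqrt\alpha}\exp\Big(C\alpha^2\int_{t_0}^t\sup_l\Gamma_l\Big)\Big(\sum_le^{\alpha|d_l|}\big(\sigma(t_0)^2\big)_{ll}\Big)^{1/2}.$$

*Proof.* Let $w$ be diagonal, with $w_l=e^{\alpha\min(|d_l|,M)}$. Then $\overline w-w=\sum_l(\nabla w_l)Z^{(l)}$ is a finite sum over good $l$. Also

$$|\nabla w_l|\le2\alpha\sqrt{w_xw_y}\,e^{\alpha(|x-l|+|y-l|)/2}.$$

For small $\alpha$, (9) and Schur's test give $\overline w=w^{1/2}(1+Z)w^{1/2}$ with $\|Z\|\le C\alpha\le1/2$, uniformly in $M$. In particular, $w/2\le\overline w\le3w/2$.

Since $\overline w$ commutes with $H$,

$$\partial_t\operatorname{tr}\overline w\sigma^2=-\sum_l\Gamma_l\operatorname{Re}\big([P_l,\sigma\overline w],[P_l,\sigma]\big)_{\rm HS}.$$

Expand $[P_l,\sigma\overline w]=[P_l,\sigma]\overline w+\sigma w^{1/2}[P_l,Z]w^{1/2}$. The first term contributes at least $\frac12\|[P_l,\sigma]w^{1/2}\|_{\rm HS}^2$ to the inner product. Young's inequality for the second term leaves

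$$\partial_t\operatorname{tr}\overline w\sigma^2\le\tfrac12\sum_l\Gamma_l\big\|\sigma w^{1/2}[P_l,Z]\big\|_{\rm HS}^2\le2\|Z\|^2\big(\sup_l\Gamma_l\big)\operatorname{tr}w\sigma^2 .$$

Apply Gronwall's lemma and let $M\to\infty$. The claim follows by Cauchy–Schwarz, using $\sigma_{ll}^2\le(\sigma^2)_{ll}$ and the bound $\sum_le^{-\alpha|d_l|/2}\le C/\alpha$ from (10). ∎

Take $\sigma=\varrho$, $t_0=0$ and $\alpha=4b/N$, and use (23) with exponent $a$. For each fixed $b>0$ and all large $N$, we obtain

$$\sum_le^{b|d_l|/N}n_l(t)\le C_bN^{1/2}\qquad\text{for }t\le(4N)^{a+2}. \tag{24}$$

**Lemma 7 (loss of coherence).** *There is $K$ such that, for every large $N$, we can write $\varrho=\sigma+\sigma'$ for $t\ge N^{a+2}$. Both parts solve (3) with the rates $\Gamma(n_l(t))$, and*

$$0\le\sigma\le K/N,\qquad\sigma'\ge0,\qquad\operatorname{tr}\sigma'\le N^{-1/(2a)} .$$

*Proof.* By Lemma 5, we can choose $K\ge1$ so that $\|n\|_\infty\le K/(2N)$ during at least half of $[0,N^{a+2}]$. Take $\eta=1/N$ in (22). At one of these times, $t'$, we also have $\sum_l\Gamma_lq_l\le2N^{-a-1}$.

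At time $t'$, set $\sigma'=(\varrho-K/N)_+$ and $\sigma=\varrho-\sigma'$. For $x\ge0$ we have $(x-K/N)_+\le8(x-n_l)^2/(x+\eta)$. By the spectral theorem and (20),

$$\sigma'_{ll}\le\min\{n_l,\ 8(n_l+\eta)q_l\}.$$

We sum this over three groups of sites.

- Sites with $n_l\ge N^{-1-1/a}$ have $\Gamma_l\ge cN^{-a-1}$. Their $q_l$ have a bounded sum, so they contribute $O(1/N)$.
- The other sites with $|l|\le6N\ln N$ contribute $O(N^{-1/a}\ln N)$.
- Sites with $|l|>6N\ln N$ contribute $O(N^{-3/2})$, by (10) and (24) with $b=1$.

Thus $\operatorname{tr}\sigma'\le N^{-1/(2a)}$ for large $N$. Evolving both parts by the linear equation (3) preserves the stated bounds. ∎

*Proof of Theorem 2.* We first remove the factor $N^{1/2}$ from (24). Put

$$\mathcal M(N)=\sum_le^{|d_l|/N}n_l(N^{a+2}),$$

and decompose $\varrho$ as in Lemma 7. Since $\sigma^2\le K\sigma/N$, Lemma 6 with $\alpha=1/N$ and $t_0=N^{a+2}$ shows that $\sigma$ contributes at most $C\sqrt{\mathcal M(N)}$ to $\mathcal M(4N)$. By Hölder's inequality and (24) with $b=a+2$, the contribution of $\sigma'$ is at most

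$$(\operatorname{tr}\sigma')^{1-1/b}(C_bN^{1/2})^{1/b}\le CN^{-1/(2a(a+2))}.$$

Hence $\mathcal M(4N)\le C\sqrt{\mathcal M(N)}+1$ for all $N\ge N_0$, with $N_0$ large. By (24), $\mathcal M$ is bounded on $[N_0,4N_0]$, so it is bounded on $[N_0,\infty)$. With (10), this proves the second statement in (6).

Next consider $u^N(x,s)=Nn_{\lfloor Nx\rfloor}(N^{a+2}s)$ for $s\in[s_0,2]$, with $0<s_0<1$. Apply Lemma 7 at scale $Ns_0^{1/(a+2)}$. The resulting $\sigma$ satisfies the hypotheses of Proposition 3 with

$$\varepsilon_N=N^{-a},\qquad g_l=N^a\Gamma(n_l),\qquad g(u)=\Gamma_0u^a .$$

Indeed, (a) follows from Lemma 7. Condition (b) follows from $v^N\le u^N$, $\|u^N-v^N\|_1\to0$ and the behavior of $\Gamma$ at zero. Condition (c) holds with $r=1+1/a$, by (23) with $b=a+1$. Condition (d) follows from the bound on $\mathcal M$.

A diagonal argument as $s_0\to0$ gives subsequential limits $u$ that solve (4) on $(0,2]$ and have unit mass. Lemma 7 and the bound on $\mathcal M$ give

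$$u(x,s)\le Ks^{-1/(a+2)},\qquad\int u(x,s)\exp\frac{|x|}{3s^{1/(a+2)}}\,dx\le C .$$

Thus $u(\cdot,s)\to\delta_0$ as $s\to0$, and Lemma 4 gives $u=\mathcal P$. The $L^1$ convergence in Proposition 3, at $s=1$, is the first statement in (6).

The exponential bound makes all rescaled moments converge. The density $\mathcal B^{-1}(1-y^2)_+^{1/a}$ has second moment $a/(3a+2)$ and fourth moment $3a^2/[(3a+2)(5a+2)]$. This proves (7).

Finally, let $\psi(0)$ be deterministic. The coefficients of (1) are nonrandom at fixed disorder, so $\psi(t)-\langle\psi(t)\rangle$ is a circular complex Gaussian. For bounded real $\varphi_l$, Wick's rule and Lemma 7 give

$$\operatorname{Var}\sum_l\varphi_l|\psi_l|^2=\sum_{l,m}\varphi_l\varphi_m|\varrho_{lm}|^2-\Big(\sum_l\varphi_l|\langle\psi_l\rangle|^2\Big)^2\le\|\varphi\|_\infty^2\operatorname{tr}\varrho^2\to0 .$$

The total norm and the truncated rescaled moments therefore concentrate at their means. Markov's inequality and (6) remove the truncation. ∎

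## 4. Conclusion

Within the effective noise theory, the correspondence observed in [5] is exact at large times. Broad packets obey the NDE with diffusion coefficient $\kappa\Gamma(n)$, and compact packets converge to its self-similar solution. The linear chain enters the limit only through the constant (13). For the rate (2), this gives the $t^{1/3}$ law with its prefactor and the kurtosis $-12/11$, without averaging over the disorder.

We have not derived (1) from the Hamiltonian equations, and [11–13] give good reason to doubt that a power-law rate persists to arbitrarily low density. Our theorems show that passing from the Langevin model to nonlinear diffusion needs no further assumption. Any eventual slow-down of the Hamiltonian chain must therefore come from a failure of the noise model (1)–(2) itself.

## References

1. D.L. Shepelyansky, Phys. Rev. Lett. 70 (1993) 1787.
2. S. Flach, D.O. Krimer, Ch. Skokos, Phys. Rev. Lett. 102 (2009) 024101.
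3. S. Flach, Chem. Phys. 375 (2010) 548.
4. E. Michaely, S. Fishman, Phys. Rev. E 85 (2012) 046218.
5. T.V. Laptyeva, J.D. Bodyfelt, S. Flach, Do nonlinear waves in random media follow nonlinear diffusion equations?, arXiv:1206.6085.
6. A.R. Kolovsky, E.A. Gómez, H.J. Korsch, Phys. Rev. A 81 (2010) 025603.
7. M. Mulansky, K. Ahnert, A. Pikovsky, Phys. Rev. E 83 (2011) 026205.
8. D.M. Basko, Phys. Rev. E 89 (2014) 022921.
9. N. Cherroret, A self-consistent theory of localization in nonlinear random media, arXiv:1607.08519.
10. S. Nazarenko, A. Soffer, M.-B. Tran, On the wave turbulence theory for the nonlinear Schrödinger equation with random potentials, arXiv:1905.06323.
11. W. De Roeck, L. Giacomin, A. Hannani, F. Huveneers, Sub-power law decay of the wave packet maximum in disordered anharmonic chains, arXiv:2502.02344.
12. W.-M. Wang, Z. Zhang, J. Stat. Phys. 134 (2009) 953.
13. D.M. Basko, Ann. Phys. 326 (2011) 1577.
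14. J. Schenker, Commun. Math. Phys. 339 (2015) 859.
15. J. Fröhlich, J. Schenker, Quantum Brownian motion induced by thermal noise in the presence of disorder, arXiv:1506.01921.
16. V.V. Jikov, S.M. Kozlov, O.A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
17. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).
18. J. Nash, Amer. J. Math. 80 (1958) 931.
19. E.B. Davies, Amer. J. Math. 109 (1987) 319.
20. M. Bolsterli, M. Rich, W.M. Visscher, Phys. Rev. A 1 (1970) 1086.
21. J.L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
22. H. Kunz, B. Souillard, Commun. Math. Phys. 78 (1980) 201.
23. M. Aizenman, S. Warzel, *Random Operators*, American Mathematical Society, 2015, Chapter 12.
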